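# Logarithmic Localization of a Planar Random Walk Among Moving Traps via Reflection Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk on $\mathbb Z^2$ is killed at a rate proportional to the number of traps at its position, where the traps form a Poisson system of independent random walks. We determine the size of the walk under the annealed law conditioned on survival up to time $T$. For all values of the parameters, the endpoint is of order $(\log T)^{3/2}$ and the maximal displacement is of order $(\log T)^2$. The proof rests on the observation that the annealed law becomes a ferromagnet when the path is folded along a line.

## 1 Introduction

In the trapping problem a particle diffuses through a random field of traps. One asks how likely it is to survive, and what its path looks like when it does. For immobile traps both questions have detailed answers; see [Szn98] and the survey [ADS19]. In the plane, for instance, the annealed walk surviving up to time $T$ stays in a disc of radius of order $T^{1/4}$ [Bol94].

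For traps that move as independent random walks, the decay of the survival probability was determined in [DGRS12], following [MOBC03]. Results on the path concern the two ends of the range of dimensions. The conditioned walk is subdiffusive in $d=1$ [ADS17, Öz19], and Athreya, Drewitz and Sun [ADS24] proved an invariance principle in $d\ge6$.

This article treats $d=2$, the critical dimension for the recurrence of the traps. A heuristic in [ADS24] suggests fluctuations of size $T^{o(1)}$, and the maximal displacement is listed as an open problem in [Öz19, Section 6]. We find the exact orders of magnitude.

### 1.1 Model and Result

Start independent Poisson($\alpha$) numbers of traps at the sites of $\mathbb Z^2$. Let them move as independent simple symmetric random walks of jump rate $\rho$, and let $\xi(t,x)$ be the number of traps at $x$ at time $t$. Let $X$ be an independent simple symmetric random walk of jump rate $\kappa$ started at $0$, with law $P_0$. The annealed law of $X$ conditioned on survival is

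$$
P_T^\gamma(dX)=\frac1Z\,\mathbb E^\xi\Big[\exp\Big\{-\gamma\int_0^T\xi(t,X_t)\,dt\Big\}\Big]P_0(dX),
$$

where $Z$ is the normalizing constant. Write $|x|=\max(|x^1|,|x^2|)$ and $\|X\|=\sup_{t\le T}|X_t|$.

**Theorem 1.1.** *Let $d=2$ and $\alpha,\gamma,\kappa,\rho\in(0,\infty)$. There are $c,C\in(0,\infty)$ such that the following hold for all large $T$.*

*(a) (Maximal displacement)*
$$P_T^\gamma\big(c(\log T)^2\le\|X\|\le C(\log T)^2\big)\ge1-T^{-c}.$$

*(b) (Typical displacement) For all $s\le T$,*
$$E_T^\gamma|X_s|^2\le C(\log T)^3.$$
*For all $s\in[T^{3/4},T]$ and $r\ge0$,*
$$P_T^\gamma(|X_s|\le r)\le C(r+1)(\log T)^{-3/2}.$$

In particular, $E_T^\gamma|X_T|^2\asymp(\log T)^3$, the variables $X_T/(\log T)^{3/2}$ are tight, and no limit point has an atom at the origin. No parameter is assumed to be small.

The exponents have a heuristic explanation. Put $L=\log T$. A nearly static walk absorbs traps at a rate of order $1/L$. By identity (2.3) below, the cost of its motion is then roughly

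$$
\frac{\text{const}}{L^2}\iint_{s<t}\frac{|X_t-X_s|^2}{(t-s)^2}\,ds\,dt .
$$

This is the energy of a log-correlated field, in which each of the order $L$ dyadic time scales contributes a displacement of order $L$. At a fixed time these contributions add up to $L^{3/2}$, and at the worst time to $L^2$. We expect $X_T/L^{3/2}$ to be asymptotically Gaussian, but we do not prove this. We also do not treat $\gamma=\infty$.

### 1.2 Novelty and Overview of Proof

The thermodynamic formalism of [ADS24] needs a potential of summable variation, which is not available in $d=2$. We use correlation inequalities instead.

(i) *A ferromagnetic structure.* Fold the path along a line and record by a sign the side on which it lies. Given the folded path, the signs form a ferromagnet with many-body interactions. Griffiths' first inequality survives when part of the interaction is removed (Lemma 3.1).

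(ii) *Centres.* The interaction between two stretches of the path contains a removable term of the form $\beta(z-k)(z'-k)$. Here $k$ is the position of the line, and $z,z'$ are weighted centres of the two stretches. Summing Griffiths' inequality over $k$ gives Gaussian tails for $z-z'$ on the scale $\beta^{-1/2}\asymp L$.

(iii) *Confinement.* This requires a lower bound on the number of traps that reach the walk, which in turn requires control of the path. We obtain both by repeatedly halving a bound on the oscillation (Proposition 4.1).

(iv) *Summation over scales.* A weighted form of (ii) bounds the maximum. A second use of Griffiths' inequality shows that the variances from different scales are almost subadditive, which bounds the endpoint. The lower bounds come from inserting jumps into the path.

### 1.3 Related Results in the Literature

The Pascal principle says that a static particle survives best [MOBC03, DGRS12]. Rearrangement versions appear in [DSS14], and an extension to inhomogeneous traps in [Jai26]. The identity (2.3), which contains this principle, is a consequence of the renewal equation used in [DGRS12].

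Reflection about a level underlies the cluster algorithms for random surfaces; see Cohen-Alloro and Peled [CAP17]. The inequality that we apply to the signs is that of Griffiths [Gri67] and of Kelly and Sherman [KS68].

Inverse-square attraction has been studied for explicit pair interactions: for Brownian paths in [BSS23], through the Gaussian correlation inequality, and for integer-valued chains in [Gar23, CDL24]. The annealed trap weight is not a pair interaction, and its effective strength depends on the path, so those results do not apply here. Our lower bounds are arguments of Mermin–Wagner type. The one for the maximum is in the spirit of [MP14].

**Layout of the rest of the paper.** Section 2 contains estimates for a fixed path, and Section 3 the correlation inequalities. Section 4 confines the walk to a polylogarithmic region. Theorem 1.1 is proved in Section 5.

Throughout, $L=\log T$ and $T$ is large. Constants $c,C$ depend only on $\alpha,\gamma,\kappa,\rho$. We write $P,E$ for $P_T^\gamma,E_T^\gamma$, and $\operatorname{osc}_J=\sup_{s,t\in J}|X_t-X_s|$. An event is *negligible* if its $P$-probability is $O(T^{-A})$ for every $A$. The law $P$ is invariant under the lattice symmetries and under the time reversal $X\mapsto(X_{T-t}-X_T)_t$.

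## 2 The flux of traps

In this section $X$ is a fixed nearest-neighbour path. We express its weight through the rate at which it absorbs traps, and we estimate that rate.

### 2.1 Reformulating the trapping problem

Let $p_r(x)=q_r(x^1)q_r(x^2)$ be the transition kernel of a trap. The function $q_r(x)$ is even and decreasing in $|x|$. With $\nabla$ a nearest-neighbour difference, we use the local limit theorem and the standard bounds (see [LL10, Chapter 2])

$$
|\nabla^jp_r(x)|\le \frac{C}{(1+r)^{1+j/2}}\ \ (j=0,1,2),\qquad
|\nabla p_r(x)|\le \frac{C(1+|x|)}{(1+r)^{2}},\qquad
\sum_x|\nabla p_r(x)|\le \frac C{\sqrt{1+r}}.\tag{2.1}
$$

Let $\mathbf m$ be the law of a trap path $Y$ whose starting point is distributed according to counting measure. For an interval $I$, set

$$
W_I=W_I(X)=\exp\Big\{-\gamma\int_I1_{\{Y_t=X_t\}}dt\Big\},\qquad H_I(X)=\mathbf m[1-W_I],\qquad H=H_{[0,T]}.
$$

The functional $H_I$ is subadditive in $I$. Integrating out the Poisson field gives $P(dX)=Z^{-1}e^{-\alpha H(X)}P_0(dX)$. Define

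$$
u(s,y)=\mathbf m[W_{[0,s]};Y_s=y],\qquad u^*(s,y)=\mathbf m[W_{[s,T]};Y_s=y],
$$

and the *fluxes* $w(s)=\gamma u(s,X_s)$ and $w^*(s)=\gamma u^*(s,X_s)$. Differentiating $W_{[0,s]}$ in $s$ gives

$$
u(s,y)=1-\int_0^sp_{s-r}(y-X_r)w(r)\,dr,\qquad \int_a^bw=\mathbf m\big[W_{[0,a]}(1-W_{[a,b]})\big].\tag{2.2}
$$

Every statement about $u,w$ has a time-reversed version for $u^*,w^*$.

Let $K_X$ be the operator on $L^2[0,T]$ with kernel $K_X(t,s)=p_{t-s}(X_t-X_s)1_{\{s<t\}}$. Then $(\gamma^{-1}+K_X)w=1=(\gamma^{-1}+K_X^*)w^*$ and $H=\langle1,w\rangle=\langle w^*,1\rangle$. Hence, for any two paths,

$$
H(X)-H(X')=\big\langle w^*_{X'},(K_{X'}-K_X)w_X\big\rangle.\tag{2.3}
$$

Taking $X'\equiv0$ gives the Pascal principle $H_I(X)\ge H_I(0)$.

### 2.2 Confined paths

**Lemma 2.1.** *Let $R\le T$ exceed a suitable absolute constant.*

*(a) If $4\le\lambda\le T$ and $|y|\ge\lambda R$, a trap started at $y$ avoids $\{|x|\le R\}$ for time $T$ with probability at least $c\log\lambda/L$.*

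*(b) If $|X_t|\le R$ for $t\le s$, then $u(s,y)\le C\big(\log^2R+\log(2+|y|)\big)/\log(2+s)$.*

*Proof.* Let $\mathfrak a\ge0$ be the potential kernel. It is harmonic off $0$, and $\mathfrak a(y)=\frac2\pi\log\|y\|_2+\text{const}+o(1)$ [LL10, Section 4.4].

(a) By optional stopping, the trap reaches $\{|x|\ge T^3\}$ first with probability at least $c\log\lambda/L$. It returns from there within time $T$ with probability at most $e^{-T}$.

(b) Run the trap backwards from $(s,y)$, and let $W_r$ be its weight after time $r$. Then

$$
\mathbb E[W_s\mathfrak a(Y_s)]\le\mathfrak a(y)+\rho\int_0^s\mathbb E[W_r;Y_r=0]\,dr.
$$

Consider a trap started at $0$. Its collision time with $X$ during $[R^2/2,R^2]$ has mean at least $c$ and second moment at most $C\log R$. So its expected weight drops by at least $c/\log R$ within time $R^2$. In that time it spends at most $C\log R$ at the origin in expectation.

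The supremum $G$ of the integral above, over starting points and starting times, therefore satisfies $G\le C\log R+(1-c/\log R)G$. Thus $G\le C\log^2R$. Finally, $\mathfrak a(Y_s)\ge c\log s$ outside an event of probability $Cs^{-1/2}$. ∎

Let $w_0$ be the flux of the constant path. Lemma 2.1 gives $w_0(s)\asymp1/\log(2+s)$. Differentiation gives $0\le-w_0'(s)\le\gamma^2p_s(0)$. By the Pascal principle and (2.2), for every path, every $I=[a,b]$ and every finite $B\subset\mathbb Z^2$,

$$
H_I(X)\ge\frac{c|I|}{\log(2+|I|)},\qquad \int_Iw\ge\big(H_I(X)-\#B\big)\inf_{y\notin B}u(a,y).\tag{2.4}
$$

Set $\delta=L^{-1/200}$.

**Lemma 2.2.** *Suppose that $\|X\|$ is at most a fixed power of $L$. Then $w(s)\le C\log^2L/\log(2+s)$. Moreover, for every interval $I\subset[0,T]$ with $|I|\ge\exp(L^{1/100}/4)$,*
$$\int_Iw=(1+O(\delta))\int_Iw_0 .$$

*Proof.* The first claim is Lemma 2.1(b). Let $I=[a,b]$, $\ell=b-a$, and $f=(K_0-K_X)w\ge0$. By (2.1) we have $f\le C\log L$ everywhere, and $f\le C\log^3L/\log b$ on $[b^{1/4},b]$. Applying (2.3) on $[0,b]$ and on $[0,a]$ gives

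$$
\int_I(w-w_0)=\int_0^b\big[w_0(b-s)-w_0(a-s)1_{\{s<a\}}\big]f(s)\,ds.
$$

The absolute value of the bracket has integral at most $2\int_0^\ell w_0\le C\ell/\log\ell$. The times $s\le b^{1/4}$ contribute at most $C\ell b^{-1/4}\log L$. This is immediate if $\ell\ge\sqrt b$, and otherwise the bracket is $O(\ell/b)$ at those times. The total is $O\big(\frac{\log^3L}{\log\ell}\cdot\frac{\ell}{\log b}\big)$, whereas $\int_Iw_0\ge c\ell/\log b$. ∎

## 3 Reflection and correlation inequalities

We first describe the ferromagnetic structure and use it to compare the conditioned walk with the free one. We then identify the interactions that will be removed.

### 3.1 The ferromagnet of signs

Fix $k\in\mathbb Z+\frac12$, and let $\theta$ be the reflection in the line $\{x^1=k\}$. Let $\hat X$ be the path folded onto $\{x^1>k\}$, and let $\sigma_t=\operatorname{sign}(X^1_t-k)$. Under $P_0$, given $\hat X$, the sign flips at rate $\kappa/4$ while $\hat X^1=k+\frac12$, and is otherwise constant. Hence

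$$
E_0[\sigma_{t_1}\cdots\sigma_{t_{2n}}\mid\hat X]\ge0.\tag{3.1}
$$

Call a function of $X$ *ferromagnetic* if it has the form $\sum_{n\ge0}\int\sigma_{t_1}\cdots\sigma_{t_n}\,\mu_n(dt)$, where the $\mu_n$ are nonnegative measures that depend on $\hat X$ and have finite total mass. Call it *even* or *odd* if only even or only odd $n$ occur. Ferromagnetic functions are closed under sums, products and exponentials.

An even ferromagnetic $\Gamma$ is *removable* if $-\alpha H-\Gamma$ is the sum of a function of $\hat X$ and an even ferromagnetic function.

**Lemma 3.1.** *The function $0$ is removable. If $\Gamma$ is bounded and removable, and $F$ is bounded, even and ferromagnetic, then*
$$E[Fe^{-\Gamma}]\ge0,\qquad E[e^{-\Gamma}]\le1.$$

*Proof.* Fold the trap as well, and let $\eta_t=-\operatorname{sign}(Y^1_t-k)$. Since $1_{\{Y_t=X_t\}}=1_{\{\hat Y_t=\hat X_t\}}(1-\sigma_t\eta_t)/2$,

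$$
W_I=\exp\Big\{-\frac\gamma2\int_I1_{\{\hat Y_t=\hat X_t\}}dt\Big\}\exp\Big\{\frac\gamma2\int_I1_{\{\hat Y_t=\hat X_t\}}\sigma_t\eta_t\,dt\Big\}.\tag{3.2}
$$

Under $\mathbf m$, given $\hat Y$, the odd moments of $\eta$ vanish and its even moments are nonnegative. Expanding the second factor shows that $\mathbf m[W_I\mid\hat Y]$ is even ferromagnetic. Now $-H=\int(\mathbf m[W_{[0,T]}\mid\hat Y]-1)\,d\mathbf m$. Only those $\hat Y$ that meet $\hat X$ contribute, and they have finite measure. This proves the first claim.

If $\Gamma$ is removable, then $Fe^{-\alpha H-\Gamma}$ is even ferromagnetic, and (3.1) applies. The choice $F=e^\Gamma-1$ gives the last inequality. ∎

For $\zeta=(s,e)\in[0,T]\times\{\pm1\}$, let $X+\zeta$ be the path with an extra jump $e$ in the first coordinate at time $s$. Under $P_0$, the jumps of $X^1$ form a Poisson process with intensity $\nu(d\zeta)=\frac\kappa4ds$ for each $e$. We use the Mecke formula

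$$
E_0\sum_{\zeta\in X}F(\zeta,X)=\int E_0F(\zeta,X+\zeta)\,\nu(d\zeta)
$$

and its iterates. Let $N_I$ be the number of jumps of $X^1$ in $I$.

**Lemma 3.2.** *For $\lambda\ge0$, $r\le s$, and every $I$ and $\zeta$:*

*(a) $E\cosh\lambda(X_s^1-X_r^1)\le\exp\{\frac\kappa2(s-r)(\cosh\lambda-1)\}$;*

*(b) $Ee^{\lambda N_I}\le\exp\{\frac\kappa2|I|(e^\lambda-1)\}$;*

*(c) $E_0e^{-\alpha H(X+\zeta)}\le Z$.*

*Proof.* Put $h=X^1_s-X^1_r$ and $f(x)=\cosh\lambda x$. We claim that

$$
\sum_{e=\pm1}E_0\Big[F_e\big(e^{-\alpha H(X)}-e^{-\alpha H(X+(s,e))}\big)\Big]\ge0\tag{3.3}
$$

both for $F_e=1$ and for $F_e=f(h+e)-f(h)$.

Split according to the value of $k=X^1_s+e/2$. Given the path up to time $s$, the path $X+(s,e)$ has the same law as the path $\theta_sX$ obtained by reflecting $X$ after time $s$. The function $e^{-\alpha H(X)}-e^{-\alpha H(\theta_sX)}$ is even ferromagnetic, because it is twice the sum of the monomials of $e^{-\alpha H}$ with an odd number of times after $s$. On $\{|X^1_s-k|=\frac12\}$ we also have

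$$
f(h+e)-f(h)=\sigma_r\sigma_s\Big(f\big(|X_r^1-k|+\tfrac12\big)-f\big(|X_r^1-k|-\tfrac12\big)\Big).
$$

So (3.1) proves (3.3).

By the Mecke formula and (3.3), $\frac d{ds}Ef(h)\le\frac\kappa2(\cosh\lambda-1)Ef(h)$, which gives (a). Part (c) is (3.3) with $F_e=1$, together with the symmetry $X\mapsto-X$.

For (b), multiply the jump rate of $X^1$ on $I$ by $z$, and let $Z(z)$ be the resulting partition function. Inequality (3.3) remains valid and shows that $Z'(z)\le0$. Finally, $Ez^{N_I}=e^{\kappa|I|(z-1)/2}Z(z)/Z(1)$. ∎

Parts (a) and (b) and a union bound give a modulus of continuity. There is a constant $C_2$ such that, for $\Lambda\ge1$ and any interval $J$, with probability at least $1-C(1+|J|)^2e^{-\Lambda}$,

$$
|X_t-X_s|\le C_2\sqrt{\Lambda\max(|t-s|,\Lambda)}\quad\text{for all }s,t\in J.\tag{3.4}
$$

### 3.2 Removable couplings

Fix smooth functions $\varphi,\varphi_0:\mathbb R\to[0,1]$. Let $\varphi$ be unimodal, supported in $[1,2]$ and equal to $1$ on $[\frac54,\frac74]$. Let $\varphi_0$ be supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For a scale $\ell$ and $x\in(\mathbb Z+\frac12)\times\mathbb Z$, put

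$$
\chi_\ell(x)=\big(\varphi(x^1/\sqrt\ell)-\varphi(-x^1/\sqrt\ell)\big)\varphi_0(x^2/\sqrt\ell),\qquad g_r(x)=\sum_yp_r(y)\chi_\ell(x+y).
$$

The function $g_r$ is odd in $x^1$. Let $\nabla_1$ be the forward difference in $x^1$. For large $\ell$,

$$
\begin{aligned}
&\nabla_1g_r(x)\ge0&&\text{if }|x^1|\le\sqrt\ell/2,\\
&\nabla_1g_r(x)\ge c\ell^{-1/2}&&\text{if }|x|\le\sqrt\ell/2\text{ and }\ell/2\le r\le\ell,\\
&\sqrt\ell\,|\nabla g_r(x)|+\ell\,|\nabla^2g_r(x)|\le C\min(1,\ell^2/r^2)&&\text{always.}
\end{aligned}\tag{3.5}
$$

Indeed, by unimodality the first factor of $\chi_\ell$ is a mixture of functions $1_{[A,B]}-1_{[-B,-A]}$. After convolution with $q_r$, such a function has forward difference

$$
[q_r(A-x-1)-q_r(B-x)]+[q_r(A+x)-q_r(B+x+1)].
$$

This gives the first two lines. The third follows from the smoothness of $\chi_\ell$ when $r\le\ell$, and from (2.1) and $\sum\chi_\ell=0$ when $r\ge\ell$.

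Fix a reference height $o\in\mathbb Z$. For an integer $s$ and a dyadic $\ell$, put $b=s+\ell$ and $b'=s+4\ell$, and define

$$
\begin{aligned}
U_k(s,\ell)&=-\sum_y\chi_\ell(y-(k,o))\,u(b,y)=\int_0^bw(t)\,g_{b-t}(X_t-(k,o))\,dt,\\
V_k(s,\ell)&=-\sum_y\chi_\ell(y-(k,o))\,u^*(b',y)=\int_{b'}^Tw^*(t)\,g_{t-b'}(X_t-(k,o))\,dt.
\end{aligned}\tag{3.6}
$$

The second equalities come from (2.2). The weights $w,w^*$ do not depend on $k$, which is what will allow us to sum over $k$.

We say that $V(s,\ell)$ is *linked* to $U(s,2\ell)$, and to $U(s',\ell)$ for $|s'-s|\le\ell$. For a linked pair, the time $b$ of $U$ and the time $b'$ of $V$ satisfy $2\ell\le b'-b\le4\ell$. Write $\hat W_I=W_I(X)W_I(\theta X)$.

**Lemma 3.3.** *The functions $U_k$ and $V_k$ are odd ferromagnetic. There is $c_1>0$ such that the following hold, with $G=\{|X^1_t-k|\le\sqrt\ell/2\text{ for all }t\in[b,b']\}$.*

*(a) For a linked pair, $c_1\ell^{-1}1_GU_kV_k$ is removable.*

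*(b) Let $I=[s,s+\tau]$ with $\tau\le\ell$, let $b=s+\ell$, let $G'=\{|X^1-k|>1\text{ on }I\}$, and set*
$$
\Theta=\mathbf m\Big[\hat W_{[0,s]}\big(1-W_I(\hat X)\big)\hat W_{[s+\tau,b]}\,\chi_\ell(Y_b-(k,o));\ Y^1>k+1\text{ on }[s,b]\Big].
$$
*Then $c_1\ell^{-1}1_{G\cap G'}\,\Theta\,\sigma_sV_k(s,\ell)$ is removable.*

*Proof.* For $y^1>k$, put $U(y)=u(b,\theta y)-u(b,y)=\mathbf m[\eta_bW_{[0,b]};\hat Y_b=y]$. This is odd ferromagnetic by (3.2), and so is its analogue $V(y)$ at time $b'$. The functions $U_k,V_k$ are nonnegative combinations of these.

(a) Consider the folded trap paths that stay in $\{y^1-k>\sqrt\ell/2\}$ during $[b,b']$. On $G$ they do not meet $\hat X$ during this interval, and $\eta$ is constant on it. For such paths,

$$
\mathbf m[W_{[0,T]}\mid\hat Y]=\mathbf m[W_{[0,b]}\mid\hat Y]\,\mathbf m[W_{[b',T]}\mid\hat Y]+\mathbf m[\eta_bW_{[0,b]}\mid\hat Y]\,\mathbf m[\eta_{b'}W_{[b',T]}\mid\hat Y],
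$$

and both products are even ferromagnetic. The second integrates to $\frac12\sum_{y,y'}Q(y,y')U(y)V(y')$, where $Q$ is the transition kernel over $[b,b']$ of a trap confined to that half-plane. By the local limit theorem and the reflection principle, $Q(y,y')\ge c/\ell$ when $y$ and $y'$ lie in the supports of the two cutoffs. This proves (a).

(b) We have $U_k=\mathbf m[\eta_bW_{[0,b]}\chi_\ell(\hat Y_b-(k,o))]$. Restrict to the paths with $\hat Y^1>k+1$ on $[s,b]$. On $G'$,

$$
W_I(X)=\tfrac12\big(1+W_I(\hat X)\big)+\tfrac12\big(1-W_I(\hat X)\big)\sigma_s\eta_b.
$$

Keep the second summand. Outside $I$, keep only the constant term in the expansion of (3.2), which is at least $\hat W$. All discarded terms are ferromagnetic, so $U_k-1_{G'}\Theta\sigma_s$ is odd ferromagnetic. Now use (a). ∎

## 4 Confinement

The aim of this section is the following a priori estimate.

**Proposition 4.1.** *There are constants $C_0\ge3$ and $C_1$ with the following properties.*

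*(a) The event $\{\operatorname{osc}_{[0,T]}>L^{C_0}\}$ is negligible.*

*(b) Outside a negligible event, the bound $\operatorname{osc}_J\le C_1\Lambda L$ fails with probability at most $e^{-\Lambda/2}$. This holds uniformly over $L^{1/4}\le\Lambda\le L^{1.1}$ and intervals $J\subset[0,T]$ with $|J|\le\exp(2L^{1/100})$.*

We state three lemmas, deduce the proposition from them, and prove them in Section 4.1.

**Lemma 4.2.** *The event $\{\operatorname{osc}_{[0,T]}>T^{0.49}\}$ is negligible.*

**Lemma 4.3.** *Assume Proposition 4.1(a). Let $\mathcal C$ be the event that $H_{I\cap[0,T]}(X)\le C|I|/\log L$ for all intervals with $|I|\ge L^{3/2}$. For a suitable $C$, its complement is negligible.*

**Lemma 4.4.** *For suitable $C_0$ and $C_1$, consider either of the following cases.*

*(I) $L^{C_0}\le R=R_0\le T^{0.49}$, $\ \Lambda=L^{1.1}$, $\ J=[0,T/2]$, and $\mathcal E=\{\|X\|\le R_0\}$.*

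*(II) $C_1\Lambda L\le R\le R_0=L^{C_0}$, $\ L^{1/4}\le\Lambda\le L^{1.1}$, $\ J\subset[0,3T/4]$ is an interval with $10^5R_0^2\le|J|\le\exp(3L^{1/100})$, and $\mathcal E=\{\|X\|\le R_0\}\cap\mathcal C$.*

*Let $J'$ be the $R_0^2|J|$-neighbourhood of $J$ in $[0,T]$. Then*
$$P\big(\mathcal E,\ \operatorname{osc}_{J'}\le R,\ \operatorname{osc}_J>R/4\big)\le e^{-2\Lambda/3}.$$

*Proof of Proposition 4.1.* In case (I) we have $J'=[0,T]$. Together with time reversal, this case halves a bound on $\operatorname{osc}_{[0,T]}$. Starting from Lemma 4.2, at most $L$ steps give (a).

For (b), we may assume by time reversal that $J$ meets $[0,T/2]$, and we enlarge it to length $\exp(2L^{1/100})$. Form the intervals $J\subset J'\subset J''\subset\cdots$ for $O(\log L)$ steps. Their lengths remain below $\exp(3L^{1/100})$. Starting from (a) and Lemma 4.3, apply case (II) to these intervals from the outside inwards, with $R=R_0,R_0/4,\dots$ ∎

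### 4.1 Proof of Lemmas 4.2 to 4.4

*Proof of Lemma 4.2.* Let $D=\lceil T^{0.4}\rceil$. Consider the $D^2$ square grids of spacing $D$ whose lines have half-integer coordinates. For each grid, fold $X$ along all its lines to obtain a path $X'$ in the cell containing $0$. Let $\mathcal T$ be the time that $X$ spends adjacent to grid lines, counted with multiplicity.

Under $P_0$, the path $X'$ is a walk whose jumps out of the cell are suppressed. Therefore

$$
E_0\big[e^{-\alpha H(X')-\kappa\mathcal T/4}\big]=E_0\big[e^{-\alpha H(X)};X\text{ stays in the cell}\big]\le Z.
$$

For every $X$, some grid has $\mathcal T\le4T/D$. Folding contracts both coordinates, so $K_{X'}\ge K_X$ pointwise.

Suppose that (3.4) holds on $[0,T]$ with $\Lambda=L^{1.1}$, and that $\operatorname{osc}_{[T/2,T]}>T^{0.49}/2$. Then there are intervals $J_1,J_2\subset[T/2,T]$ of length $T^{0.97}$ such that every point of $\mathbb Z^2$ is at distance at least $T^{0.49}/5$ from $X(J_1)$ or from $X(J_2)$. For each $s\le T/4$, the local limit theorem then gives $(K_{X'}-K_X)(t,s)\ge cT^{-1.02}$ for all $t$ in one of the $J_i$.

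By (2.4) and Lemma 2.1(a), $\int_0^{T/4}w_X\ge cT/L$ and $\int_{J_i}w^*_{X'}\ge cT^{0.97}/L^2$. So (2.3) gives $H(X)-H(X')\ge T^{0.9}$ for every grid. The event therefore has probability at most $D^2\exp(\kappa T/D-\alpha T^{0.9})$. Time reversal handles $[0,T/2]$. ∎

*Proof of Lemma 4.3.* By subadditivity and a union bound, it suffices to treat one interval $I=[a,b]$ of length $\ell=L^{3/2}$.

Cut $I$ into about $L^{5/4}$ equal pieces of length $n\asymp L^{1/4}$. Under $P_0$, their values of $H$ are i.i.d. and bounded by $\gamma n$. Their mean is at most $Cn/\log n$, since $Y-X$ is a simple random walk. By Hoeffding's inequality,

$$
P_0(H_I>C\ell/\log L)\le\exp(-cL^{5/4}/\log^2L).
$$

Now condition under $P$ on the path outside $(a,b)$. Up to a negligible event, this path lies in $\{|x|\le L^{C_0}\}$ and satisfies $|X_b-X_a|\le C_2\sqrt{L^{1.1}\ell}$. The conditional law is the free bridge tilted by $e^{-\alpha\Delta}$, where $\Delta=\mathbf m[W_{[0,a]}(1-W_I)W_{[b,T]}]\ge0$.

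With probability at least $\frac12$, the bridge makes at most $L^2$ jumps. In that case $\Delta\le C\ell\log^2L/L\le L$, by Lemma 2.1(b) applied to $u(a,\cdot)$ if $a\ge T/3$ and to $u^*(b,\cdot)$ otherwise. The endpoint of the bridge has free probability at least $\exp(-CL^{1.1})$. The conditional probability of $\{H_I>C\ell/\log L\}$ is thus at most $\exp(CL^{1.1}-cL^{5/4}/\log^2L)$. ∎

*Proof of Lemma 4.4.* We treat the first coordinate; the second is symmetric. Put

$$
\tau=\frac{R^2}{10^4C_2^2\Lambda},\qquad r_0=\frac{\sqrt\tau}{\log\tau},\qquad t_0=\frac{r_0^2}{16C_2^2\Lambda}.
$$

Then $t_0\ge L^{3/2}$ and $R^2/t_0\le L^5$. Under (3.4), the walk moves at most $R/100$ in time $\tau$, and at most $r_0/4$ in time $t_0$.

Consider the couplings of Lemma 3.3 with $s,s'\in J\cap\mathbb Z$, dyadic $\ell\in[100R^2,|J|/100]$, $|k|\le R_0+1$ and $|o|\le R_0$. By Lemma 3.1, each is less than $-\Lambda$ with probability at most $e^{-\Lambda}$. So, outside an event of probability $(R_0|J'|)^Ce^{-\Lambda}$, all of them are at least $-\Lambda$ and (3.4) holds on $J'$. This probability is at most $\frac12e^{-2\Lambda/3}$.

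Assume these properties, together with $\mathcal E$ and $\operatorname{osc}_{J'}\le R$. Choose $o\in X^2(J)$. Let $\ell_-$ be the smallest admissible scale, so that $\ell_-\le200R^2$.

*Step 1: survival of traps.* Let $s$ be within $|J|$ of $J$, and let $y$ be at distance at least $r_0$ from $X_s$ and from $\theta X_s$. Start a trap at $(s,y)$. We claim the following, with $\mathfrak s=L^{-C}$ in case (I), for a $C$ independent of $C_0$, and with $\mathfrak s=c$ in case (II).

- (S1) The expectation of $\hat W$ over the whole past, or over the whole future, is at least $\mathfrak s\log L/L$.
- (S2) Suppose also that $y^1-k\ge R/50$ and $|y-(k,o)|\le2R$, and let $t_1\in[\ell_-/2,\ell_-]$. Let $\mathcal A$ be the event that the trap stays in $\{y^1>k+1\}$ for time $t_1$ and ends where $\chi_{\ell_-}(\cdot-(k,o))=1$. Then $\mathbb E[\hat W_{[s,s+t_1]};\mathcal A]\ge\mathfrak s$.

For (S1), take $t_1=LR_0^2$ and let $\mathcal A$ be the event that the trap is at distance at least $\sqrt{t_1}$ from $0$ after time $t_1$. By Lemma 2.1(a), it then suffices to prove the inequality in (S2) for this choice.

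Measure time from $s$, with no killing outside $[0,T]$, and write $\hat W_t$ for the weight up to time $t$. In both situations $\log(t_1/t_0)=O(\log L)$. There is also $c_*>0$ such that $\mathcal A$ has conditional probability at least $c_*$ at any time $t'\le t_1/2$, provided the trap has stayed within $c_*\sqrt{t_1}$ of $y$ until then.

The expected collision time during $[t',t_1]$ is at most $C\log(t_1/t')$. So Jensen's inequality gives

$$
\mathbb E[\hat W_{t_1};\mathcal A]\ge p\,\exp\{-Cp^{-1}\log(t_1/t')\},\qquad p=\mathbb E[\hat W_{t'};\mathcal A].\tag{4.1}
$$

With probability $1-o(1)$ the trap stays within $r_0/2$ of $y$ until time $t_0$, and then $\hat W_{t_0}=1$. Taking $t'=t_0$ in (4.1) proves the claim in case (I).

In case (II), put $S(t)=\mathbb E\hat W_t$. The weighted density of the trap at time $t$ is at most $CS(t/2)/t$. On $\mathcal C$ this gives

$$
S(t)-S(2t)\le CS(t/2)/\log L\qquad(t\ge t_0).
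$$

Since $S(t_0)\ge\frac34$, induction over dyadic multiples of $t_0$ yields $S(2t)\ge(1-2C/\log L)S(t)$. Hence $S(t_1)\ge c'>0$. Choose a constant $\vartheta\in(0,\frac12)$ so small that the trap moves farther than $c_*\sqrt{t_1}$ by time $\vartheta t_1$ with probability at most $c'/2$. Then (4.1) with $t'=\vartheta t_1$ has $p\ge c_*c'/2$, which proves the claim.

*Step 2: centres.* Put $\omega_\ell=\mathfrak s\log L/(L\log\ell)$. Statement (S1) holds equally with $W$ in place of $\hat W$. By (2.4), with $B$ a box of radius $r_0$, the averages of $w$ and $w^*$ over intervals of length $\ell/2$ within $|J|$ of $J$ are at least $c\,\omega_\ell$.

Let $k$ range over $[\min_{J'}X^1-\frac12,\max_{J'}X^1+\frac12]$. For $t\in J'$ we have $|X_t-(k,o)|\le R+1\le\sqrt\ell/2$. Times outside $J'$ occur only in case (II). By (3.5), they contribute $O(\sqrt\ell/R_0)=o(\omega_\ell\sqrt\ell)$ to $U_k$, $V_k$ and their increments in $k$.

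It follows from (3.5) and (3.6) that each of $k\mapsto U_k$ and $k\mapsto V_k$ decreases with slope at least $c\,\omega_\ell\sqrt\ell$ on this range, and changes sign there. We call the zero of its linear interpolation its *centre*.

Let $z,z'$ be the centres of a linked pair, with $|z-z'|\ge4$. Choose $k$ nearest to their midpoint. The coupling of Lemma 3.3(a) is then at most $-c\,\omega_\ell^2(z-z')^2$. Thus $|z-z'|\le4+C\sqrt\Lambda/\omega_{|J|}$.

Any two centres are joined by $O(\log|J|)$ links: go up to the largest scale, across, and down again. So any two centres differ by at most

$$
C\sqrt\Lambda\,L\log^2|J|/\mathfrak s\le R/100.
$$

In case (I) this holds for $C_0$ large. In case (II) it holds because $\log^2|J|=o(\sqrt\Lambda)$.

*Step 3: the walk is close to its centre.* Let $s\in J\cap\mathbb Z$, let $\ell=\ell_-$, and let $z$ be the centre of $V(s,\ell)$. Suppose that $|X^1_s-z|>R/10$, and choose $k$ nearest to the midpoint of $X^1_s$ and $z$. Then $|X^1-k|\ge R/30$ on $I=[s,s+\tau]$, and $\sigma_sV_k\le-c\,\omega_\ell\sqrt\ell\,R$.

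To bound $\Theta$ from below, start from $\mathbf m[1-W_I(\hat X)]\ge c\tau/\log\tau$ and discard two sets of trap paths:

- those within $r_0$ of $\hat X$ at time $s$ or at time $s+\tau$, which have measure $O(\tau/\log^2\tau)$;
- those whose oscillation on $I$ exceeds $R/100$, which contribute $O(\tau e^{-c\Lambda})$.

For the remaining paths, (S1) applies at time $s$ and (S2) at time $s+\tau$. Hence $\Theta\ge c\,\mathfrak s\,\omega_\ell\tau$. The coupling of Lemma 3.3(b) is therefore at most $-c\,\mathfrak s\,\omega_\ell^2R^2/\Lambda$.

In case (I) this is less than $-\Lambda$ for $C_0$ large. In case (II) we have $\omega_\ell\ge c/L$, so it is less than $-\Lambda$ for $C_1$ large. This is a contradiction, so $|X_s^1-z|\le R/10$.

Steps 2 and 3, with (3.4) for non-integer times, bound the oscillation of $X^1$ on $J$ by $R/5+3R/100<R/4$. ∎

## 5 Proof of Theorem 1.1

Once the walk is confined, Lemma 2.2 makes $U_k$ and $V_k$ almost linear in $k$, with deterministic slopes. We use this for the upper bounds, and then turn to the lower bounds.

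Put $R_0=L^{C_0}$ and $\mathcal G=\{\|X\|\le R_0\}$, so that $\mathcal G^c$ is negligible. Let $\ell_0$ be the smallest dyadic number exceeding $\exp(L^{1/100})$.

### 5.1 Upper bounds

Take $o=0$. Consider the functionals $U(s,\ell)$ and $V(s,\ell)$ with integer $s\in[0,T/2]$ and dyadic $\ell\in[\ell_0,T/100]$. Any two of them are joined by $O(L)$ links.

**Lemma 5.1.** *For each such $U$ there is a deterministic $\varsigma\ge c\sqrt\ell/L$ with the following property. On $\mathcal G$ there is a centre $z$, with $|z|\le R_0+1$, such that*
$$U_k=\varsigma(z-k)(1+O(\delta))\qquad\text{for }|k|\le2R_0.$$
*The same holds for $V$. For $\ell=\ell_0$ we have $|z-X_s^1|\le\operatorname{osc}_{J_s}+2$, where $J_s$ is the $R_0^2\ell_0$-neighbourhood of $s$ in $[0,T]$.*

*Proof.* Put $\psi(r)=\nabla_1g_r(-\frac12,0)\ge0$ and $\varsigma=\int_0^bw_0(t)\psi(b-t)\,dt$. By (3.5), we have $\varsigma\ge c\sqrt\ell/L$ and

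$$
U_k-U_{k+1}=\int_0^bw(t)\psi(b-t)\,dt+O(R_0).
$$

The times with $b-t>L^3\ell$ contribute $O(\sqrt\ell/L^3)$ to either integral. Cut the remaining times into intervals of length between $\sqrt\ell$ and $2\sqrt\ell$. Since $|\psi'|\le C\ell^{-3/2}$, Lemma 2.2 gives $U_k-U_{k+1}=\varsigma(1+O(\delta))$.

By (3.5), $U_k$ changes sign between $k=-R_0-\frac12$ and $k=R_0+\frac12$. For $\ell=\ell_0$, the times outside $J_s$ contribute $O(\sqrt\ell/R_0)=o(\varsigma)$ to $U_k$. The times in $J_s$ all contribute with the same sign when $k$ lies outside the range of $X^1$ on $J_s$. This gives the last claim. ∎

Divide each functional by its $\varsigma$, keeping the same notation, so that all are bounded by $T$. By Lemma 3.3(a), there is $\lambda=c/L$ such that $\Gamma_k=\lambda^21_GU_kV_k$ is removable for every linked pair. If $z,z'$ are the two centres, then on $\mathcal G$,

$$
\Gamma_k=\lambda^2(z-k)(z'-k)(1+O(\delta))\qquad\text{for }|k|\le2R_0.\tag{5.1}
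$$

Write $D=\lambda|z-z'|$.

**Lemma 5.2.** *Fix $B\ge0$. Let $f:\mathbb R\to[1,T^B]$ be even, with $\log f$ Lipschitz of constant $\lambda$. For all large $T$ and all $s$,*
$$E\big[f(X_s^1-z)e^{D^2/10};\mathcal G\big]\le C\,E\big[f(X_s^1-z);\mathcal G\big],$$
*where $C$ does not depend on $B$. The same holds with $z'$ in place of $z$.*

*Proof.* The factor $f(X^1_s-k)$ is a function of the folded path. So Lemma 3.1 gives

$$
E\Big[\lambda\sum_{|k|\le2R_0}f(X^1_s-k)\,\Gamma_ke^{-\Gamma_k}\Big]\ge0.
$$

Since $xe^{-x}\le1$, the event $\mathcal G^c$ contributes at most $o(1)$.

On $\mathcal G$, a term is positive only if $k$ lies outside the interval between $z$ and $z'$. If $k$ is at distance $x$ from that interval, the term is at most $2f(X^1_s-z)e^{D+\lambda x-\lambda^2x^2/4}$. The positive terms thus contribute at most $Cf(X_s^1-z)e^D$.

If $D\ge4$, each $k$ in the middle third of the interval has $\Gamma_k\le-D^2/5$. These terms contribute at most $-f(X_s^1-z)e^{D^2/5-D}$.

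In all cases, the quantity inside the expectation is at most $f(X_s^1-z)(C-e^{D^2/10})$ on $\mathcal G$. The lemma follows. ∎

*Proof of the upper bound in Theorem 1.1(a).* Let $f(x)=\min(e^{\lambda|x|},T^B)$. Fix one functional at the largest scale, with centre $z_*$. For an integer $s\le T/2$, join $U(s,\ell_0)$ to it by $O(L)$ links. Across each link,

$$
f(X_s^1-z')\le Cf(X_s^1-z)e^{D^2/10}.
$$

Apply Lemma 5.2 along the chain. Bound the initial term by Lemma 5.1 and by Proposition 4.1(b) with $\Lambda=AL$. This gives

$$
E[f(X_s^1-z_*);\mathcal G]\le T^{C}\big(T^{CA}+T^{B-A/2}\big),
$$

with $C$ independent of $A$ and $B$. Choose first $A$ and then $B$ large. Markov's inequality gives $P(|X_s^1-z_*|\ge BL/\lambda,\ \mathcal G)\le T^{-3}$.

Take a union bound over $s$, including $s=0$, and use (3.4) for non-integer times. Symmetry of the coordinates and time reversal then give $P(\|X\|>CL^2)\le T^{-1}$. ∎

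*Proof of the upper bound in Theorem 1.1(b).* By time reversal and Lemma 3.2(a), we may assume that $s\le T/2$ is an integer. Join $U(0,\ell_0)$ to $U(s,\ell_0)$ by a chain of $N=O(L)$ links. Denote its functionals by $F^0,\dots,F^N$ and their centres by $z_0,\dots,z_N$. Set

$$
\varrho(n)=\max_{|i-j|\le n}E\big[\lambda^2(z_i-z_j)^2;\mathcal G\big].
$$

Lemma 5.2 with $f=1$ gives $E[e^{D^2/10};\mathcal G]\le C$ for every link. In particular, $\lambda(z_i-z_j)1_{\mathcal G}$ has $L^4$-norm at most $C|i-j|$.

Let $n\ge10^4$ and $M=\sqrt n$. Take $i<j<l$ with $j-i\le n$ and $l-j\le n$, and put $S=\lambda(z_i-z_j)$ and $S'=\lambda(z_l-z_j)$. Let $\Gamma_k$ and $D$ refer to the link between $j$ and $j+1$. The function $\Gamma_k/M$ is removable, and $F^i_kF^l_k$ is even ferromagnetic. Hence

$$
E[\Sigma]\ge0,\qquad\text{where }\ \Sigma=\frac{\lambda^3}{\sqrt{\pi M}}\sum_{|k|\le2R_0}F^i_kF^l_k\,e^{-\Gamma_k/M}.
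$$

By Cauchy–Schwarz and $Ee^{-2\Gamma_k/M}\le1$, the event $\mathcal G^c$ contributes $o(1)$.

On $\mathcal G$, put $x=\lambda k-\lambda(z_j+z_{j+1})/2$ and $y=\lambda(z_j-z_{j+1})/2$, so that $|y|=D/2$. By Lemma 5.1 and (5.1), up to factors $1+O(\delta)$ in the prefactor and in the exponent, $\Sigma$ is a Riemann sum of mesh $\lambda$ for

$$
\int(S+y-x)(S'+y-x)\,e^{-(x^2-D^2/4)/M}\frac{dx}{\sqrt{\pi M}}=e^{D^2/4M}\Big[(S+y)(S'+y)+\frac M2\Big].
$$

The range of summation covers $|x|\le cL^2$, whereas $M=O(\sqrt L)$. Consequently,

$$
\Sigma\le SS'+Ce^{D^2/M}\Big[\Big(\delta+\frac{1+D^2}M\Big)(S^2+S'^2)+M(1+D^2)\Big].
$$

Take expectations. On $\{D^2>\sqrt M\}$, the terms containing $S^2+S'^2$ contribute at most $Cn^2e^{-cn^{1/4}}$, by Cauchy–Schwarz. We obtain

$$
E[SS';\mathcal G]\ge-C(\delta+n^{-1/4})\varrho(n)-C\sqrt n.
$$

Expanding $(S-S')^2$ now gives

$$
\frac{\varrho(2n)}{2n}\le\big(1+C\delta+Cn^{-1/4}\big)\frac{\varrho(n)}n+Cn^{-1/2}.
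$$

There are $O(\log L)$ doublings, and $\delta\log L\to0$. Hence $\varrho(N)\le CN$, that is, $E[(z_0-z_N)^2;\mathcal G]\le CL^3$.

By Lemma 5.1 and Proposition 4.1(b) with $\Lambda=L^{1/4}$, the second moments of $z_0$ and of $X_s^1-z_N$ on $\mathcal G$ are $O(L^{5/2})$. Finally, $E[|X_s|^2;\mathcal G^c]=o(1)$ by Lemma 3.2(a). ∎

### 5.2 Lower bounds

Let $\mathcal G'=\{\|X\|\le2R_0\}$ and $\bar\omega=C\log^2L/L$. By Lemma 2.2, on $\mathcal G'$ and within $[T^{1/8},T-T^{1/8}]$,

$$
w,w^*\le\bar\omega,\qquad\text{and}\qquad\int_Iw,\ \int_Iw^*\le\frac{C|I|}L\quad\text{for }|I|\ge\ell_0/4.\tag{5.2}
$$

All jumps inserted below lie in $[T^{1/2},3T/4]$. On the two end intervals of length $T^{1/8}$ we use only $w,w^*\le\gamma$. By (2.1), their contributions to the integrals below are absorbed in the stated bounds.

**Lemma 5.3.** *Let $\zeta=(s,e)$ and $\zeta'=(t,e')$ with $T^{1/2}\le s\le t\le T^{3/4}$, and put*
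$$\mathcal D=H(X+\zeta+\zeta')-H(X+\zeta)-H(X+\zeta')+H(X).$$
*On $\mathcal G'$ we have $|\mathcal D|\le1$. If also $t-s\ge T^{1/4}$, then*
$$|\mathcal D|\le\frac C{L^2}\log\frac t{t-s}+T^{-1/9}.$$

*Proof.* A jump at time $s$ does not change $w$ before $s$. So (2.3) gives

$$
H(X+\zeta)-H(X)=\iint_{r<s<r'}w(r)w^*(r')\big[p_{r'-r}(X_{r'}-X_r)-p_{r'-r}(X_{r'}-X_r+(e,0))\big]\,dr\,dr'.
$$

Now replace $X$ by $X+\zeta'$.

For $r'>t$, only the bracket changes, and it changes by a second difference of $p$. This contributes at most

$$
C\iint_{r<s,\ r'>t}\frac{w(r)w^*(r')}{(1+r'-r)^2}\,dr\,dr'.
$$

By (5.2), this is always $O(\bar\omega^2L)$. When $t-s\ge T^{1/4}$, it is at most $CL^{-2}\log\frac t{t-s}+T^{-1/4}$.

For $s<r'<t$, only $w^*(r')$ changes. The function $u^*(t,\cdot)$ is shifted by one step, so the change is at most

$$
\gamma\,\mathbb E|\nabla u^*(t,Y_t)|\le\gamma\int_t^Tw^*(v)\,\mathbb E|\nabla p_{v-t}(Y_t-X_v)|\,dv\le\frac{C\bar\omega}{\sqrt{1+t-r'}}.
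$$

Here $Y$ starts from $(r',X_{r'})$, and we used (2.1) and (2.2). The integral over $r$ of $w(r)$ times the absolute value of the bracket is at most

$$
C\bar\omega\min\big\{(1+r'-s)^{-1/2},\ R_0(1+r'-s)^{-1}\big\}.
$$

These times $r'$ therefore contribute at most $C\bar\omega^2\min\{1,R_0L(1+t-s)^{-1/2}\}$. ∎

*Proof of the lower bound in Theorem 1.1(b).* Put $\Psi=Z^{-1/2}e^{-\alpha H/2}$, a unit vector in $L^2(P_0)$. Let $h(t,e)=e/t$ for $t\in[T^{1/2},T^{3/4}]$, and $h=0$ otherwise. Define

$$
(aF)(X)=\int h(\zeta)F(X+\zeta)\,\nu(d\zeta),\qquad(a^\dagger F)(X)=\sum_{\zeta\in X}h(\zeta)F(X-\zeta),
$$

where $X-\zeta$ is the path with the jump $\zeta$ deleted. These operators are adjoint by the Mecke formula, and $aa^\dagger-a^\dagger a=\|h\|_{L^2(\nu)}^2$. Hence

$$
\|(a-a^\dagger)\Psi\|_2^2=\|h\|^2+2\iint h(\zeta)h(\zeta')\,E_0\big[\Psi(X+\zeta)\Psi(X+\zeta')-\Psi(X)\Psi(X+\zeta+\zeta')\big]\,d\nu\,d\nu.
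$$

By Cauchy–Schwarz, the Mecke formula and Lemma 3.2(b), the complement of $\mathcal G'$ contributes at most $T^CP(\mathcal G^c)^{1/2}$.

The bracket equals $\Psi(X+\zeta)\Psi(X+\zeta')(1-e^{-\alpha\mathcal D/2})$, and $E_0[\Psi(X+\zeta)\Psi(X+\zeta')]\le1$ by Lemma 3.2(c). So Lemma 5.3 gives

$$
\|(a-a^\dagger)\Psi\|_2^2\le\frac C{L^2}\iint_{T^{1/2}<t<t'<T^{3/4}}\log\frac{t'}{t'-t}\,\frac{dt\,dt'}{tt'}+T^{-1/10}\le\frac CL.
$$

Let $s\ge T^{3/4}$, let $r\ge0$ be an integer, and let $f(x)$ be $x$ truncated to $[-r-1,r+1]$. By the Mecke formula,

$$
-\big\langle f(X_s^1)\Psi,(a-a^\dagger)\Psi\big\rangle=\int h(\zeta)\,E_0\Big[\big(f(X_s^1+e)-f(X_s^1)\big)\Psi(X)\Psi(X+\zeta)\Big]\nu(d\zeta).
$$

The integrand is nonnegative. Lemma 5.3, applied to two opposite jumps at the same time $t$, gives $\Psi(X+(t,1))\Psi(X+(t,-1))\ge c\Psi(X)^2$ on $\mathcal G'$. The right side is therefore at least $cL\,P(|X_s^1|\le r,\ \mathcal G')$. The left side is at most $C(r+1)L^{-1/2}$. This proves the claim. ∎

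*Proof of the lower bound in Theorem 1.1(a).* Fix $\varepsilon\in(0,1)$. Put $n=\lceil3\varepsilon L^2\rceil$ and $\mathcal A=\{\|X\|\le\varepsilon L^2\}$.

Choose $\lceil T^{1/5}\rceil$ disjoint intervals $I\subset[T/4,3T/4]$ of length $2T^{3/4}$. The events

$$
\mathcal B_I=\Big\{\|X\|\le L^3,\ \ \sup_{t\in I}|X_t|>\varepsilon L^2\ge\sup_{t\notin I}|X_t|\Big\}
$$

are disjoint, so one of them has probability at most $T^{-1/5}$. Fix this $I$, and let $t_*$ be its midpoint.

Set $r_j=T^{1/2+j/(4n)}$. For $0\le j<n$, take on each side of $t_*$ the interval of times whose distance from $t_*$ lies in $[r_j,(r_j+r_{j+1})/2]$. These $2n$ intervals $J_i$ have lengths and mutual distances at least $T^{1/3}$.

Choose $t_i\in J_i$ uniformly and independently. Let $\Phi$ start from $0$, jump by $+1$ at each $t_i<t_*$, and jump by $-1$ at each $t_i>t_*$. Add $\pm\Phi$ to the first coordinate of $X$. If $X\in\mathcal A$, then $X\pm\Phi\in\mathcal B_I$. We claim that on $\mathcal A$,

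$$
H(X+\Phi)+H(X-\Phi)-2H(X)\le C\varepsilon L+o(L),\tag{5.3}
$$

with $C$ independent of $\varepsilon$.

Put $D_\pm=K_X-K_{X\pm\Phi}$. Then $w_{X\pm\Phi}=w+(\gamma^{-1}+K_{X\pm\Phi})^{-1}D_\pm w$. For every path, the kernel of $K+K^*$ is $\mathbf m[Y_t=X_t,\,Y_s=X_s]$, which is positive semidefinite. Hence $\|(\gamma^{-1}+K)^{-1}\|\le\gamma$. By (2.3), the left side of (5.3) is at most

$$
C\iint_{r<r'}\frac{(\Phi_{r'}-\Phi_r)^2}{(1+r'-r)^2}\,w(r)w^*(r')\,dr\,dr'+\gamma\sum_\pm\|D_\pm^*w^*\|_2\,\|D_\pm w\|_2.\tag{5.4}
$$

By (2.1) and (5.2),

$$
|D_\pm w(r)|\le C\bar\omega\sum_i\min\big\{(1+|r-t_i|)^{-1/2},\ L^3(1+|r-t_i|)^{-1}\big\},
$$

and the same bound holds for $D_\pm^*w^*$. The $t_i$ are $T^{1/3}$-separated, so the second term in (5.4) is $O(n\bar\omega^2\log L)=o(L)$.

For the first term, let $\phi(r)$ be $\frac{4n}L\log\big(T^{3/4}/|r-t_*|\big)$ truncated to $[0,n]$. Then $|\Phi-\phi|\le1$, so

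$$
(\Phi_{r'}-\Phi_r)^2\le2(\phi(r')-\phi(r))^2+8\sum_i1_{\{r<t_i\le r'\}}.
$$

Pairs with $r'-r\le\ell_0$ contribute $O(n\bar\omega^2\log\ell_0)=o(L)$. For the other pairs, cut time into cells of length $\ell_0/4$. Since $\phi$ has Lipschitz constant $O(LT^{-1/2})$, estimate (5.2) allows us to replace $ww^*$ by $C/L^2$, with error $o(1)$.

Each indicator then has integral $O(L)$ against $(1+r'-r)^{-2}$. Also $\iint(\phi(r')-\phi(r))^2(r'-r)^{-2}\le Cn^2/L$, because $\phi$ is the trace on a line of a radial function in the plane with Dirichlet energy $O(n^2/L)$. The first term in (5.4) is thus at most $CL^{-2}(n^2/L+nL)+o(L)$. This proves (5.3).

By (5.3), on $\mathcal A$ we have $e^{-\alpha H(X)}\le T^{C\varepsilon+o(1)}\sum_\pm e^{-\alpha H(X\pm\Phi)}$. Average over $\Phi$ and apply the Mecke formula. On $\mathcal B_I$, the number of jumps of a given sign in $J_i$ is at most $N_{J_i}/2+L^3$. With $\mu_i=\kappa|J_i|/2$, we obtain

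$$
P(\mathcal A)\le T^{C\varepsilon+o(1)}E[\mathcal R;\mathcal B_I],\qquad\mathcal R=\prod_{i=1}^{2n}\frac{N_{J_i}+2L^3}{\mu_i}\le2\exp\sum_i\Big(\frac{N_{J_i}}{\mu_i}-1\Big).
$$

Hölder's inequality and Lemma 3.2(b) give $E\mathcal R^2\le4\max_i\exp(Cn^2/\mu_i)\le5$. By Cauchy–Schwarz, $P(\mathcal A)\le T^{C\varepsilon-1/10+o(1)}$. Taking $\varepsilon$ small completes the proof of Theorem 1.1. ∎
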